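\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=60pt]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\upshape(\alph*)}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title[Permanental dominance for all permutation groups]{Permanental dominance for all permutation groups after a diagonal shift}
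\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove Lieb's permanental dominance inequality for every permutation group, every character and every order, on all correlation matrices whose smallest eigenvalue is at least an absolute constant below one. No upper bound on the spectrum is assumed, and the permanent-on-top conjecture is false in this range. The proof compares what the permanent gains when blocks are added in random order with what a group can gain by moving blocks.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

We show that the permanent of a positive semidefinite matrix dominates all of its generalized matrix functions once the diagonal has been multiplied by a fixed constant.

\subsection{The question}

For an $n\times n$ matrix $A$ and $g\in S_n$ write $a_g=\prod_i a_{i,g(i)}$. A character $\chi$ of a subgroup $H\le S_n$ defines
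\[
d_\chi(A)=\frac1{\chi(1)}\sum_{g\in H}\chi(g)\,a_g .
\]
The trivial character of $S_n$ gives $\per A$. Lieb conjectured in 1966 \cite{Lieb} that $d_\chi(A)\le\per A$ for all $H$, all $\chi$ and all Hermitian positive semidefinite $A$.

\begin{theorem}\label{thm:main}
There is an absolute constant $t_0$ with the following property. Let $M$ be Hermitian positive semidefinite of any order $n$, let $t\ge t_0$, and put $A=M+t\diag M$. Then
\[
d_\chi(A)\le\per A
\]
for every subgroup $H\le S_n$ and every character $\chi$ of $H$.
\end{theorem}

Equivalently, Lieb's inequality holds for all correlation matrices with smallest eigenvalue at least $t_0/(1+t_0)$. The full conjecture says that $t_0=0$ will do, and we do not prove that. Our constant is effective but very large. It depends on none of $n$, $H$, $\chi$, the rank of $M$ or the norm of $M$.

The trivial character of $S_k\wr S_m$ gives Marcus's block-permanent inequality \cite{MarcusMinc}. Here we also obtain the conjectured case of equality.

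\begin{corollary}\label{cor:marcus}
Let $A$ be as in Theorem~\ref{thm:main}, with positive diagonal, and divide it into $m^2$ blocks $A_{ij}$ of size $k\times k$, where $k\ge2$. Then $\per A\ge\per\big((\per A_{ij})_{i,j}\big)$, with equality exactly when $A$ is block diagonal.
\end{corollary}

\begin{example}
If every entry of $M$ is one, then $\per A\ge n!$, while the diagonal product is $(1+t)^n$. So the matrices in the theorem need not behave like diagonal matrices. In fact, for every $t$ they include counterexamples to the permanent-on-top conjecture, which is the usual strengthening of Lieb's; see Section~\ref{sec:fails}.
\end{example}

\subsection{Where does the group enter?}

Some parts of the comparison allow no loss in the exponent.

\begin{example}\label{ex:even}
Let $A$ be the direct sum of $m$ copies of $\left(\begin{smallmatrix}1&s\\s&1\end{smallmatrix}\right)$. Let $H$ consist of the even elements of $S_2^m$, and let $\chi=1$. Then
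\[
\per A=(1+s^2)^m,\qquad d_\chi(A)=\tfrac12\big((1+s^2)^m+(1-s^2)^m\big).
\]
The ratio is at most two for all $m$, although $H$ contains no transposition.
\end{example}

We therefore divide the points into blocks that $H$ permutes. The blocks are sets carrying an alternating group, pairs such as those of Example~\ref{ex:even}, and single points. Both sides are measured against the product of the permanents of the diagonal blocks. Inside a block we lose nothing. Between blocks, the permanent gains at least a fixed multiple of an interaction term. The group gains at most a multiple of the same term that tends to zero as $t$ grows.

\subsection{Earlier work}

Wanless \cite{Wanless} surveys the conjecture. Sra \cite{Sra} recently proved the case $H=S_n$, with computer assistance, and announces a companion paper on subgroups, which we have not seen. Zeng \cite{Zeng} treats all subgroups for $n=4$. Zhang \cite{Zhang} proved Chollet's conjecture, which is the case of the trivial character of the diagonal copy of $S_m$ in $S_m\times S_m$. Our starting point is Tubbenhauer's paper \cite{Tubbenhauer}. It proves Marcus's inequality on all positive semidefinite matrices for $m\le4$, for $m=5$ and $k\ge3$, and for $k\ge2\log_2m$; see also \cite{PP}. Apart from the immediate case of entrywise nonnegative matrices, we know of no earlier result covering all subgroups in all orders.

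We use two substantial results as inputs: Sra's theorem, and the approximation theorem of Anari, Gurvits, Oveis Gharan and Saberi \cite{AGOS}. Both are stated in Section~\ref{sec:cited}. Corollary~\ref{cor:marcus} does not depend on the first. No computer calculation is used outside these inputs.

Several ideas are borrowed. The Gaussian integral for $\per(I+B)$ appears in Barvinok's work \cite{Barvinok}. Zhang \cite{Zhang} uses subharmonicity of such integrands, and we make it quantitative. Random orders are familiar from Radhakrishnan's proof of Br\'egman's upper bound \cite{Radhakrishnan}, and here they give a lower bound. The two disjoint bases of Section~\ref{sec:bases} come from Bochert's argument \cite[Section~3.3]{DM}.

\subsection{Organization of the paper}

Section~\ref{sec:order} bounds the permanent from below. Section~\ref{sec:one} treats a block that stays in place, and Section~\ref{sec:move} a block that moves. Section~\ref{sec:bases} chooses the blocks and sums over their permutations. Section~\ref{sec:close} combines these estimates, and Section~\ref{sec:fails} gives the counterexample mentioned above.

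If $M$ has a zero diagonal entry, both sides of Theorem~\ref{thm:main} vanish. Otherwise a positive diagonal congruence, which scales both sides equally, gives
\begin{equation}\label{eq:standing}
A=I+B,\qquad B\succeq0,\qquad b_{ii}\le\theta\le1,
\end{equation}
with $\theta=1/t$. We assume \eqref{eq:standing} from now on. ``For small $\theta$'' means for all $\theta$ below a positive absolute constant. We write $A[S,T]$ for a submatrix, $A[S]=A[S,S]$, and
\[
Z(S)=\per A[S],\qquad Z(\varnothing)=1 .
\]
The permanent is monotone for the order $\preceq$ on positive semidefinite matrices.

\section{Adding blocks in random order}\label{sec:order}

\subsection{Gaussian moments}

Write $b_{ij}=v_i^*v_j$ with $v_i\in\C^n$. Let $z$ be a standard complex Gaussian vector, and put $L_i=v_i^*z$ and $p_T=\prod_{i\in T}L_i$. Polynomials in $z$ carry the inner product $\langle p,q\rangle=\E\,\bar pq$. Wick's formula gives $\|p_T\|^2=\per B[T]$, so
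\[
Z(S)=\sum_{T\subset S}\|p_T\|^2=\E\,W_S,\qquad W_S=\prod_{i\in S}(1+|L_i|^2).
\]
For a polynomial $p$ let $\Gamma(p)$ be the matrix with entries $\langle\partial_ap,\partial_bp\rangle$. Put $\Gamma_S=Z(S)^{-1}\sum_{T\subset S}\Gamma(p_T)$.

\begin{lemma}[Joining and deleting]\label{lem:join}
For disjoint $S,S'$ and $i\in S$,
\[
Z(S\cup S')\ge Z(S)Z(S')\big(1+\tr\Gamma_S\Gamma_{S'}\big),\qquad
1\le Z(S\setminus i)\le Z(S)\le2|S|\,Z(S\setminus i).
\]
\end{lemma}

\begin{proof}
Multiplication by $z_a$ is adjoint to $\partial_a$. For homogeneous $p,q$ the Leibniz rule therefore gives
\[
\|pq\|^2=\sum_\alpha\frac1{\alpha!}\,\big\|(\partial^\alpha p)^*(\partial)\,q\big\|^2 ,
\]
where the star conjugates coefficients. This is the bent Schur relation of \cite{Tubbenhauer}; see also \cite{Lieb} and \cite[Lemma~2.3]{PP}. The terms with $|\alpha|=\deg p$ sum to $\|p\|^2\|q\|^2$. Those with $|\alpha|=\deg p-1$ sum to $\tr\Gamma(p)\Gamma(q)$. Summing over $p=p_T$ and $q=p_{T'}$ proves the first claim.

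For a linear factor there are no other terms. Since $\tr\Gamma(p_T)=|T|\,\|p_T\|^2$, we get $\|L_ip_T\|^2\le\theta(1+|T|)\|p_T\|^2$. Hence $Z(S)\le(1+\theta|S|)Z(S\setminus i)$. The remaining inequalities are clear.
\end{proof}

\subsection{One Hessian, two inequalities}

\begin{definition}
Let $\E_S$ denote expectation for the Gaussian measure weighted by $W_S/Z(S)$. For $j\in S$ and $c\subset S$ put
\[
y_j(S)=\big(\E_S\,(1+|L_j|^2)^{-2}\big)^{1/2},\qquad
\Sigma_S=\sum_{j\in S}y_j(S)^2\,v_jv_j^*,\qquad
q_c(S)=\frac{Z(c)Z(S\setminus c)}{Z(S)} .
\]
Both $y_j(S)$ and $q_c(S)$ lie in $(0,1]$.
\end{definition}

\begin{lemma}\label{lem:hessian}
We have $\Sigma_S\preceq\Gamma_S$ and $\Sigma_S\preceq I$.
\end{lemma}

\begin{proof}
Let $\Phi=\log W_S$ and $\partial_u=\sum_au_a\partial_a$. Then
\[
\partial_u\bar\partial_u\Phi=\sum_{j\in S}\frac{|v_j^*u|^2}{(1+|L_j|^2)^2},
\qquad\text{so}\qquad \E_S\,\partial_u\bar\partial_u\Phi=u^*\Sigma_Su .
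\]
Since $W_S=\sum_T|p_T|^2$, we have
\[
u^*\Gamma_Su=Z(S)^{-1}\,\E\,\partial_u\bar\partial_uW_S=\E_S\big(|\partial_u\Phi|^2+\partial_u\bar\partial_u\Phi\big).
\]
This proves the first inequality. For the second, the Lebesgue integral of $\partial_u\bar\partial_ue^{\Phi-|z|^2}$ is zero. That is,
\[
\E_S\,|\partial_u(\Phi-|z|^2)|^2+u^*\Sigma_Su-|u|^2=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:two-points}
If $J\subset c\subset S$ and $|J|\le2$, then $q_c(S)\le(2|c|)^{|J|}\prod_{j\in J}y_j(S)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:join},
\[
Z(c)Z(S\setminus c)\le(2|c|)^{|J|}Z(c\setminus J)Z(S\setminus c)\le(2|c|)^{|J|}Z(S\setminus J).
\]
Apply Cauchy--Schwarz to $Z(S\setminus J)/Z(S)=\E_S\prod_{j\in J}(1+|L_j|^2)^{-1}$.
\end{proof}

\subsection{The weights}

Let $\cQ$ be any partition of $\{1,\dots,n\}$. Give its blocks independent uniform times $t_c\in[0,1]$. Let $S_c$ be the union of the blocks with time at most $t_c$. Averaging over the times, define
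\[
q_c=\exp\E\log q_c(S_c),\qquad y_j=\exp\E\log y_j(S_c)\quad(j\in c).
\]
These numbers lie in $(0,1]$. We call $c$ \emph{weak} if $q_c\ge1/e$.

\begin{proposition}\label{prop:weights}
Put $\epsilon_0=e^{-16}/256$. The weights have the following properties.
\begin{enumerate}
\item $\per A=\prod_{c\in\cQ}Z(c)/q_c$.
\item If $J\subset c$ and $|J|\le2$, then $q_c\le(2|c|)^{|J|}\prod_{j\in J}y_j$.
\item For every $i$ we have $\sum_j|b_{ij}|^2y_j^2\le e\theta$.
\item For every block $c$,
\[
\log\frac1{q_c}\ge\epsilon_0\sum_{\substack{c'\ne c\\ c'\text{ weak}}}\frac{\|A[c,c']\|_F^2}{|c|^2|c'|^2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For each order the product $\prod_cZ(c)/q_c(S_c)$ telescopes to $\per A$. Taking geometric means gives (a). In the same way Lemma~\ref{lem:two-points} gives (b).

For (c), fix $t$ and apply $\Sigma_S\preceq I$ to the union $S$ of the blocks with time at most $t$. A block lies in $S$ with probability $t$. Averaging gives
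\[
\sum_c\sum_{j\in c}t\,\E\big(y_j(S_c)^2\mid t_c=t\big)\,v_jv_j^*\preceq I .
\]
Integrate over $t$. Since $\E\log t_c=-1$, Jensen's inequality gives $\E\,t_cy_j(S_c)^2\ge y_j^2/e$. Thus $\sum_jy_j^2v_jv_j^*\preceq eI$, and we evaluate this on $v_i$.

For (d), put $k=|c|$. Since $q_c(c)=1$, the two preceding lemmas give $\Gamma_c\succeq(2k)^{-2}\sum_{i\in c}v_iv_i^*$. By Lemmas~\ref{lem:join} and~\ref{lem:hessian},
\[
\frac1{q_c(S_c)}\ge1+X,\qquad X=\frac1{4k^2}\sum_{i\in c}v_i^*\Sigma_{S_c\setminus c}\,v_i\le1 .
\]
So $\log(1/q_c)\ge\frac12\E X$. Lemma~\ref{lem:two-points} with $|J|=1$ gives
\[
X\ge\sum_{c'\ne c}\frac{\|A[c,c']\|_F^2}{16k^2|c'|^2}\;\mathbf 1_{t_{c'}<t_c}\;q_{c'}(S_c\setminus c)^2 .
\]
Fix a weak $c'\ne c$. Let $R_t$ be the union of the blocks other than $c,c'$ with time at most $t$, and put $h(t)=-\E\log q_{c'}(R_t\cup c')\ge0$. Restricting to the event $t_c>t_{c'}$ shows that
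\[
1\ge\log\frac1{q_{c'}}\ge\int_0^1(1-t)h(t)\,dt .
\]
Hence the mean of $h$ on $[\frac14,\frac34]$ is at most $8$. Two uses of Jensen's inequality now give
\[
\E\,\mathbf 1_{t_{c'}<t_c}\,q_{c'}(S_c\setminus c)^2\ge\int_{1/4}^{3/4}t\,e^{-2h(t)}\,dt\ge\tfrac18e^{-16}.\qedhere
\]
\end{proof}

\section{One block and its alternating group}\label{sec:one}

In this section all matrices have order $k$.

\subsection{Two cited bounds}\label{sec:cited}

For $\lambda\vdash k$ write $d_\lambda$ for the function $d_\chi$ of the corresponding irreducible character of $S_k$. Let $f^\lambda$ be its degree and $\lambda'$ the conjugate partition. Let $\gamma$ be Euler's constant.

\begin{theorem}[{Sra \cite[Theorem~1.1]{Sra}}]\label{thm:sra}
If $M\succeq0$ and $\lambda\vdash k$, then $0\le d_\lambda(M)\le\per M$.
\end{theorem}

\begin{theorem}[Anari, Gurvits, Oveis Gharan and Saberi \cite{AGOS}]\label{thm:agos}
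If $M\succ0$, there is a diagonal matrix $D\succeq M$ with $\det D\le e^{(1+\gamma)k}\per M$.
\end{theorem}

\begin{definition}
For $M\succeq0$ put $\pi(M)=\sum_{g\in S_k}m_g\,g\in\C[S_k]$. Let $\bar\pi(M)$ be the average of its conjugates under $\Alt_k$. Let $\nu(M)$ be the operator norm of $\bar\pi(M)$ in the regular representation.
\end{definition}

In that representation $\pi(M)$ is a Gram matrix, so $\pi(M)$ and $\bar\pi(M)$ are positive. If the Specht module of $\lambda$ stays irreducible under $\Alt_k$, then $\bar\pi(M)$ acts on it by the scalar $d_\lambda(M)$. Otherwise $\lambda=\lambda'$ and $k\ge3$, and the module splits into two inequivalent halves that odd permutations exchange. Let $\phi_\pm$ be their normalized characters, extended by zero to $S_k$. On the two halves $\bar\pi(M)$ acts by the nonnegative scalars $d_\pm(M)=\sum_g\phi_\pm(g)m_g$, whose mean is $d_\lambda(M)$. Theorem~\ref{thm:sra} therefore gives
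\begin{equation}\label{eq:factor-two}
\nu(M)\le2\per M\qquad\text{for all }M\succeq0 .
\end{equation}
For a block that stays in place we have to remove the factor two.

\subsection{Tall diagrams}

Call a partition \emph{tall} if at least half of its boxes lie on or below the main diagonal. At least one of $\mu$ and $\mu'$ is tall.

\begin{lemma}\label{lem:tall}
For each $\delta>0$ there is $\theta_\delta>0$ such that $d_\mu(B)\le\delta^k\per A$ whenever $\theta\le\theta_\delta$, $k\ge1$ and $\mu\vdash k$ is tall.
\end{lemma}

\begin{proof}
Take $D\succeq A$ from Theorem~\ref{thm:agos} and put $M=D^{-1/2}BD^{-1/2}$. Its eigenvalues $h_a$ lie in $[0,1]$ and have sum at most $\theta k$. Also $d_\mu(B)=d_\mu(M)\det D$.

The restriction of $M^{\otimes k}$ to the $\mu$-isotypic component has trace $f^\mu s_\mu(h)$. The $k!$ basis words with distinct letters contribute $(f^\mu)^2d_\mu(M)$ to this trace, and the other words contribute nonnegative amounts. So $d_\mu(M)\le s_\mu(h)/f^\mu$.

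Let $\xi_a$ be independent Bernoulli variables with means $h_a$, and put $N=\sum_a\xi_a$. The Schur polynomial has nonnegative coefficients, so $s_\mu(h)\le\E\,s_\mu(\xi)$. The content formula \cite[I.3, Example~4]{Macdonald} gives
\[
d_\mu(M)\le\frac1{k!}\,\E\prod_{(i,j)\in\mu}(N+j-i)\le\frac1{k!}\,\E\,N^{k/2}(N+k)^{k/2}.
\]
The second step uses that $\mu$ is tall, and that the product vanishes unless all its factors are positive. For $0<\epsilon\le1$ we have $N\le\epsilon k\,e^{N/(\epsilon k)}$ and $N+k\le k\,e^{N/k}$. Hence
\[
d_\mu(M)\le\epsilon^{k/2}e^k\,\E\,e^{N/\epsilon}\le\epsilon^{k/2}e^k\exp\big(\theta k\,e^{1/\epsilon}\big).
\]
For $\theta\le e^{-1/\epsilon}$ we conclude that $d_\mu(B)\le(\epsilon^{1/2}e^{3+\gamma})^k\per A$.
\end{proof}

\subsection{The split characters}

\begin{proposition}\label{prop:fixed}
For small $\theta$ we have $\nu(A)\le\per A$.
\end{proposition}

\begin{proof}
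Let $\lambda=\lambda'$ and $k\ge3$. Put $\Delta=\frac12|d_+(A)-d_-(A)|$. It suffices to show that $\Delta\le\per A-d_\lambda(A)$. Fix $\delta\le\frac14$ such that $(k+1)\delta^{k-1}\le2^{-k}k^{-6}$ for all $k\ge3$, and let $\theta\le\theta_\delta$.

For a function $\phi$ on $S_k$ let $\phi[T]$ be its value on $\pi(B[T])$. Expanding $A=I+B$ gives $\sum_g\phi(g)a_g=\sum_T\phi[T]$. Let $\phi_\lambda=\frac12(\phi_++\phi_-)$ be the normalized character of $\lambda$. By restriction, $\phi_\lambda[T]$ is a convex combination of the numbers $d_\mu(B[T])$. Since $\lambda=\lambda'$, the partitions $\mu$ and $\mu'$ have equal weights in it.

Conjugation by a transposition exchanges $\phi_+$ and $\phi_-$. So these functions agree on permutations with two fixed points, and only sets with $|T|\ge k-1$ contribute to $\Delta$. Each such set contributes at most $\phi_\lambda[T]$, because $\phi_\pm[T]\ge0$. The partition $\lambda$ is tall, and it remains tall after removal of one box. Lemma~\ref{lem:tall} gives
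\begin{equation}\label{eq:delta}
\Delta\le(k+1)\delta^{k-1}\per A\le2^{-k}k^{-6}\per A .
\end{equation}

On the other hand,
\begin{equation}\label{eq:gap}
\per A-d_\lambda(A)=\sum_T\big(\per B[T]-\phi_\lambda[T]\big),
\end{equation}
and every term is nonnegative by Theorem~\ref{thm:sra}. Choose $T$ to maximize $\per B[T]$, so that $\per A\le2^k\per B[T]$.

Suppose $T\ne\varnothing$. For tall $\mu\vdash|T|$ we have
\[
d_\mu(B[T])\le\delta^{|T|}Z(T)\le(2\delta)^{|T|}\per B[T]\le\tfrac12\per B[T].
\]
Tall partitions carry at least half of the weight in $\phi_\lambda[T]$. So the term of $T$ in \eqref{eq:gap} is at least $\frac14\per B[T]\ge2^{-k-2}\per A\ge\Delta$.

Suppose $T=\varnothing$, so that $\per A\le2^k$. Put $b=\max_{i\ne j}|b_{ij}|$. As $\phi_\lambda$ vanishes on transpositions, one two-element set contributes $b^2$ to \eqref{eq:gap}. If $b\ge k^{-3}$, then $\Delta\le b^2$ by \eqref{eq:delta}. Otherwise note that each permutation with $\phi_+(g)\ne\phi_-(g)$ moves at least $s=\max(3,k-1)$ points. Therefore $\Delta\le2\,k!\,b^s\le b^2$, since $2\,k!\le k^{3(s-2)}$.
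\end{proof}

\section{Moving a block}\label{sec:move}

\subsection{One coset at a time}

\begin{definition}[Cost of a move]
Let $|c|=|c'|$. A \emph{completion} of $A[c,c']$ is a pair of matrices $(X,Y)$ with
\[
\begin{pmatrix}X&A[c,c']\\A[c',c]&Y\end{pmatrix}\succeq0 .
\]
For disjoint $c,c'$ the \emph{cost} is
\[
w(c,c')=w(c',c)=\inf_{(X,Y)}\Big(\frac{\per X\,\per Y}{Z(c)Z(c')}\Big)^{1/2}.
\]
\end{definition}

\begin{lemma}\label{lem:coset}
Let $\cP$ be an $H$-invariant partition with $\Alt(c)\le H$ for every block $c$. Let $N\le H$ be the kernel of the action on $\cP$, and put $\phi=\chi/\chi(1)$. For small $\theta$ and every $g\in H$,
\[
\Big|\sum_{h\in gN}\phi(h)a_h\Big|\le\prod_{c\in\cP}Z(c)\prod_{c:\,gc\ne c}2w(c,gc).
\]
\end{lemma}

\begin{proof}
For each $c$ choose a completion $(X_c,Y_c)$ of $A[c,gc]$. Take $X_c=Y_c=A[c]$ if $gc=c$. Realize these completions in mutually orthogonal spaces, by vectors $x_i$ for $i\in c$ and $x'_j$ for $j\in gc$. The $x_i$ have Gram matrix $X=\bigoplus X_c$, and the $x'_j$ have Gram matrix $Y=\bigoplus Y_c$. For $h\in gN$ we have $a_h=\prod_i\langle x_i,x'_{h(i)}\rangle$.

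Let $\tau$ be a unitary representation with character $\chi$. Give its endomorphisms the normalized Hilbert--Schmidt product, so that $\langle\tau(h),\tau(h')\rangle=\phi(h'h^{-1})$. Apply Cauchy--Schwarz to
\[
\sum_{h\in N}\tau(h)\otimes\bigotimes_ix_{h(i)}\qquad\text{and}\qquad
\sum_{h\in gN}\tau(h)\otimes\bigotimes_ix'_{h(i)}.
\]
As $N$ is normal, this gives
\begin{equation}\label{eq:cs}
\Big|\sum_{h\in gN}\phi(h)a_h\Big|^2\le\Big(\sum_{h\in N}\phi(h)X_h\Big)\Big(\sum_{h\in N}\phi(h)Y_h\Big).
\end{equation}
Extend $\phi$ by zero to $S_n$. It is then a state on $\C[S_n]$ that is invariant under conjugation by $\prod_c\Alt(c)$. The first factor on the right of \eqref{eq:cs} equals
\[
\phi\Big(\prod_c\pi(X_c)\Big)=\phi\Big(\prod_c\bar\pi(X_c)\Big)\le\prod_c\nu(X_c),
\]
and the second is bounded in the same way. Use Proposition~\ref{prop:fixed} for the fixed blocks and \eqref{eq:factor-two} for the others. Then take the infimum over the completions.
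\end{proof}

\subsection{Two bounds on the cost}

Let $c,c'$ be disjoint sets of size $k$. For $j\in c'$ let $s_j$ be the Euclidean norm of column $j$ of $A[c,c']$.

\begin{lemma}[Small columns]\label{lem:columns}
For every $J\subset c'$ we have $w(c,c')\le(ek)^{|J|/2}\prod_{j\in J}s_j$.
\end{lemma}

\begin{proof}
Let $a_j$ be column $j$ of $A[c,c']$, and choose numbers $\beta_j>ks_j^2$. Start from $A[c\cup(c'\setminus J)]$, padded with zeros. For each $j\in J$ add the positive semidefinite matrix $\left(\begin{smallmatrix}a_ja_j^*/\beta_j&a_j\\a_j^*&\beta_j\end{smallmatrix}\right)$ on $c\cup\{j\}$. This gives a completion with
\[
X\preceq A[c]+\tfrac{|J|}kI\preceq\big(1+\tfrac{|J|}k\big)A[c],\qquad Y=A[c'\setminus J]\oplus\diag(\beta_j)_{j\in J}.
\]
Thus $\per X\le e^{|J|}Z(c)$ and $\per Y\le Z(c')\prod_j\beta_j$. Let $\beta_j$ decrease to $ks_j^2$.
\end{proof}

For large blocks, a move can only have cost close to one if joining the two blocks increases the permanent exponentially.

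\begin{lemma}[Gain from a pair]\label{lem:gain}
Put $\rho=0.98$. For small $\theta$,
\[
w(c,c')^2\le\rho^{4k}\,\frac{Z(c\cup c')}{Z(c)Z(c')} .
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:agos} to $A[c\cup c']$, and write the diagonal matrix as $D=D_c\oplus D_{c'}$. Put $M=D^{-1/2}B[c\cup c']D^{-1/2}$. Then $0\preceq M\preceq I$ and $\tr M\le2\theta k$. Its off-diagonal block $K=M[c,c']$ is also a block of $M-I/2$, so $\|K\|\le\frac12$. The trace norm of $K$ is at most $\frac12\tr M\le\theta k$. The polar decomposition of $K$ gives the completion
\[
X=D_c^{1/2}|K^*|D_c^{1/2},\qquad Y=D_{c'}^{1/2}|K|D_{c'}^{1/2}.
\]
Let $P$ be $|K|$ or $|K^*|$, and let $\zeta$ be a centered complex Gaussian vector with covariance $P$. Use $x\le e^{\beta x}/(e\beta)$ with $\beta=1.9$, and $-\log(1-x)\le20x$ for $0\le x\le0.95$. We get
\[
\per P=\E\prod_i|\zeta_i|^2\le(e\beta)^{-k}\det(I-\beta P)^{-1}\le(1.9e)^{-k}e^{38\theta k}.
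\]
Consequently $\per X\per Y\le(e^{\gamma+38\theta}/1.9)^{2k}Z(c\cup c')$. Finally $e^\gamma/1.9<0.94<\rho^2$.
\end{proof}

\section{Two bases}\label{sec:bases}

\subsection{The blocks of a group}

\begin{definition}
Let $\cP$ be an $H$-invariant partition, and let $\Omega$ be the union of its one-point blocks. We call $\cP$ \emph{adapted} if
\begin{enumerate}
\item $\Alt(c)\le H$ for every block $c$;
\item no $3$-cycle of $H$ is supported in $\Omega$;
\item no orbit of $H$ in $\Omega$ has an $H$-invariant partition into pairs.
\end{enumerate}
\end{definition}

Every group has an adapted partition. Join two points if some $3$-cycle of $H$ moves both. On each nontrivial connected component these $3$-cycles generate the alternating group (see \cite[Section~3.3]{DM}), and we take the component as a block. The remaining points form a union of orbits. Divide each of these orbits into invariant pairs if that is possible, and into single points otherwise.

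\begin{example}\label{ex:wreath}
For $S_k\wr S_m$ with $k\ge2$, the $m$ blocks of size $k$ form an adapted partition with $\Omega=\varnothing$.
\end{example}

Fix an adapted partition. Let $H_0\trianglelefteq H$ consist of the elements that preserve every block of size at least two. Let $L$ be the permutation group that $H_0$ induces on $\Omega$.

\begin{definition}
Let $i\in\Omega$. A set $T\subset\Omega\setminus\{i\}$ \emph{frees} $i$ if some element of $L$ moves $i$ and has support in $T\cup\{i\}$. A \emph{base} is a subset of $\Omega$ whose pointwise stabilizer in $L$ is trivial.
\end{definition}

\begin{lemma}\label{lem:disjoint}
Two disjoint sets cannot free the same point.
\end{lemma}

\begin{proof}
Otherwise there are two elements of $H_0$ whose supports in $\Omega$ meet in exactly one point. Their commutator acts on $\Omega$ as a $3$-cycle. On every larger block it is an even permutation, which can be cancelled by (a). The resulting $3$-cycle contradicts (b).
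\end{proof}

\subsection{Random bases}

\begin{lemma}\label{lem:bases}
There is a random partition of $\Omega$ into two bases $\Omega_1,\Omega_2$ such that any two points in the same $H$-orbit lie in the same base with probability at least $p=1/500$.
\end{lemma}

\begin{proof}
Given an order on $\Omega$, let $\Omega_1$ consist of the points freed by the set of all later points. Let $\Omega_2$ be its complement. The first point moved by a nontrivial element of $L$ lies in $\Omega_1$. The last point moved is freed by the earlier points, so it lies in $\Omega_2$ by Lemma~\ref{lem:disjoint}. Hence both sets are bases.

Color the points independently and uniformly with five colors. Order them by color, breaking ties uniformly at random. Fix distinct $i,j$ in the same $H$-orbit, and let $T$ be the last color class with $i,j$ removed. At most one of the five color classes of $\Omega\setminus\{i,j\}$ frees $j$. So $T$ frees $j$ with probability at most $1/5$. Put
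\[
\alpha(i,j)=\Pr\big(T\cup\{j\}\text{ frees }i\big).
\]
We claim that $\alpha(i,j)\le7/10$.

Suppose not. We first show that no third point $l$ has $\alpha(i,l)>7/10$. Otherwise let $T_1,T_2$ be two different color classes with $i,j,l$ removed. Removing one more point changes a color class with probability $1/5$. So each of $T_1\cup\{j\}$ and $T_2\cup\{l\}$ frees $i$ with probability greater than $1/2$. For some coloring both do, contrary to Lemma~\ref{lem:disjoint}.

Thus $j$ is determined by $i$. Since $H$ normalizes $L$, the function $\alpha$ is $H$-invariant. So $i\mapsto j$ extends to a map $\sigma$ of the orbit to itself that commutes with $H$. By transitivity $\sigma$ is a bijection without fixed points. Suppose that $l=\sigma^2(i)$ differs from $i$. It also differs from $j$, and every element of $H$ that moves $i$ moves $l$. Then $T\cup\{j\}$ can free $i$ only if $l\in T$, so $\alpha(i,j)\le1/5$, a contradiction. Hence $\sigma^2=1$. The orbits of $\sigma$ are then invariant pairs, contrary to (c). This proves the claim.

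With probability $1/50$ both $i$ and $j$ have the last color and $i$ precedes $j$. This event is independent of $T$. On it, $j\in\Omega_1$ implies that $T$ frees $j$, and $i\in\Omega_1$ implies that $T\cup\{j\}$ frees $i$. So both points lie in $\Omega_2$ with probability at least $\frac1{50}(1-\frac15-\frac7{10})=p$.
\end{proof}

\subsection{Summing over the moves}

Let $\bar H$ be the permutation group that $H$ induces on $\cP$. Suppose that $u(c,c')\ge0$ is given for distinct blocks of equal size. It need not be symmetric. Put
\begin{equation}\label{eq:U}
U(c,c')=\begin{cases}u(c,c')^2&\text{if }|c|=1,\\u(c,c')&\text{if }|c|\ge2.\end{cases}
\end{equation}

\begin{proposition}\label{prop:top}
Let $0<\eta\le\frac12$, and assume $\sum_{c'}U(c,c')\le\eta$ for every $c$. Then
\[
\sum_{g\in\bar H}\ \prod_{c:\,gc\ne c}u(c,gc)\le\exp\Big(3(2\eta)^{p/2}\sum_{c,c'}U(c,c')\Big).
\]
\end{proposition}

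\begin{proof}
Let $U_1$ and $U_2$ be the sums of $U$ over the one-point blocks and over the larger blocks. Give a walk the product of the values of $U$ on its steps. On either kind of block, the walks with $l\ge1$ steps have total weight at most $\eta^{l-1}U_1$ or $\eta^{l-1}U_2$, respectively.

A permutation of the larger blocks is a set of disjoint cycles. So the sum of the weights of all such permutations is at most $\exp(\sum_{l\ge2}\eta^{l-1}U_2)\le\exp(2\eta U_2)$, and $2\eta\le3(2\eta)^{p/2}$.

The elements of $\bar H$ with a given action on the larger blocks restrict bijectively to a coset $gL$ of permutations of $\Omega$. It remains to bound the sum over this coset by $\exp(3(2\eta)^{p/2}U_1)$. Put $R=(2\eta)^{-1/2}\ge1$, and take the bases of Lemma~\ref{lem:bases}. For $h\in gL$ let $m(h)$ count the moved points. Let $m'(h)$ count the moved points $i$ for which $i$ and $h(i)$ lie in the same base. Then $\E\,m'(h)\ge p\,m(h)$, so $\E\,R^{(m'(h)-p\,m(h))/2}\ge1$. By Cauchy--Schwarz,
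\[
\sum_{h\in gL}\ \prod_{h(i)\ne i}u(i,h(i))\le
\E\prod_{a=1}^2\Bigg(\sum_{h\in gL}\ \prod_{\substack{i\in\Omega_a\\h(i)\ne i}}R^{-p}\,R^{\mathbf 1_{h(i)\in\Omega_a}}\,U(i,h(i))\Bigg)^{1/2}.
\]

An element of $gL$ is determined by its restriction to the base $\Omega_a$. The arrows $i\to h(i)\ne i$ with $i\in\Omega_a$ form disjoint cycles inside $\Omega_a$ and paths that end outside it. A path with $l\ge1$ arrows has $l-1$ arrows ending in $\Omega_a$, and a cycle with $l\ge2$ arrows has $l$. In both cases the powers of $R$ multiply to at most $R^{-p}R^{2(l-1)}$. Since $R^2\eta=\frac12$, all paths and cycles together have weight at most
\[
R^{-p}U_1\Big(\sum_{l\ge1}2^{1-l}+\sum_{l\ge2}2^{1-l}\Big)=3(2\eta)^{p/2}U_1 .
\]
Each inner sum is at most the exponential of this number.
\end{proof}

\section{Closing the comparison}\label{sec:close}

Fix a partition $\cP$ adapted to $H$. Let $\theta$ be small enough for Lemmas~\ref{lem:coset} and~\ref{lem:gain}. The constants $C_1,C_2,C_3$ below are absolute. In particular they do not depend on $\theta$.

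\subsection{What the permanent gains}

Fix $k_0\ge4$ such that $e^2(4k)^4\le\rho^{-k}$ for all $k\ge k_0$. Call two distinct blocks of the same size $k\ge k_0$ a \emph{heavy pair} if $w(c,c')>\rho^k$. Choose a maximal family of disjoint heavy pairs, and call the blocks in them \emph{matched}.

In each matched block $c$ choose a two-element subset $\tilde c$. For an unmatched block put $\tilde c=c$. Let $\cQ$ be the partition consisting of all the sets $\tilde c$ and, for each chosen pair, the \emph{core} $(c\cup c')\setminus(\tilde c\cup\tilde c')$. From now on $q$ and $y$ are the weights that Proposition~\ref{prop:weights} attaches to $\cQ$.

\begin{definition}
A block $c\in\cP$ is \emph{strong} if it is matched or if $q_c<1/e$. The other blocks of $\cP$ are weak blocks of $\cQ$. Put
\[
r_c=\min(1,e\,q_{\tilde c}),\qquad
\kappa_c=\begin{cases}\rho^{|c|/2}&c\text{ matched},\\1&\text{otherwise},\end{cases}\qquad
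\ell_c=\begin{cases}1&c\text{ strong},\\\log(1/q_c)&c\text{ weak}.\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:lower}
We have $\displaystyle\per A\ge\prod_{c\in\cP}\frac{e^{\ell_c}Z(c)}{\kappa_cr_c}$.
\end{lemma}

\begin{proof}
Use Proposition~\ref{prop:weights}(a). For an unmatched block, $1/q_c=e^{\ell_c}/r_c$. For a chosen pair of blocks of size $k$, Lemmas~\ref{lem:join} and~\ref{lem:gain} give
\[
Z(\text{core})\ge(4k)^{-4}Z(c\cup c')\ge(4k)^{-4}\rho^{-2k}Z(c)Z(c')\ge\frac{eZ(c)}{\kappa_c}\cdot\frac{eZ(c')}{\kappa_{c'}} .
\]
Finally $q_{\mathrm{core}}\le1$ and $Z(\tilde c)/q_{\tilde c}\ge1/r_c$.
\end{proof}

\subsection{What the group gains}

For distinct blocks of equal size put
\[
u(c,c')=2\,w(c,c')\sqrt{\kappa_c\kappa_{c'}}\;r_{c'},
\]
and define $U$ by \eqref{eq:U}.

\begin{lemma}\label{lem:entry}
If $|c|=|c'|=k$, then $U(c,c')\le C_1k^{-4}\sum_{i\in c,\,j\in c'}|b_{ij}|^2y_j^2$.
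\end{lemma}

\begin{proof}
For $c=\{i\}$ and $c'=\{j\}$, Lemma~\ref{lem:columns} gives $w(c,c')\le\sqrt e\,|b_{ij}|$. Proposition~\ref{prop:weights}(b) gives $r_{c'}\le2ey_j$. This proves the case $k=1$.

Let $k\ge2$. We claim that there are distinct $j,j'\in\tilde c'$ with
\[
w(c,c')\sqrt{\kappa_c\kappa_{c'}}\le\rho^{(k-k_0)/4}\,ek\,s_js_{j'} .
\]
If $k<k_0$, or if one of the blocks is matched, this follows from Lemma~\ref{lem:columns} for any two points of $\tilde c'$. Otherwise $\tilde c'=c'$, and $w(c,c')\le\rho^k$ by maximality of the chosen family. Let $j,j'$ index the two longest columns. Lemma~\ref{lem:columns}, applied to these and two further columns, gives $w(c,c')\le(ek\,s_js_{j'})^2$. The geometric mean of the two bounds proves the claim.

By Proposition~\ref{prop:weights}(b) we have $r_{c'}\le4ek^2y_jy_{j'}$. Hence
\[
u(c,c')\le4e^2k^3\rho^{(k-k_0)/4}\big(s_j^2y_j^2+s_{j'}^2y_{j'}^2\big),
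\]
and $k^7\rho^{k/4}$ is bounded.
\end{proof}

\begin{lemma}\label{lem:sums}
We have $\sum_{c'}U(c,c')\le C_2\theta$ for every $c$, and $\sum_{c,c'}U(c,c')\le C_3\sum_c\ell_c$.
\end{lemma}

\begin{proof}
The first claim, with $C_2=eC_1$, follows from Lemma~\ref{lem:entry} and Proposition~\ref{prop:weights}(c). For the second we distinguish three kinds of terms.

If $c$ is strong, its whole row contributes at most $C_2=C_2\ell_c$.

If $c$ is weak, the terms with weak $c'$ contribute at most $C_1\ell_c/\epsilon_0$. This follows from $y_j\le1$ and Proposition~\ref{prop:weights}(d).

Finally fix a strong block $c'$ of size $k$. Every point $i$ of a weak block of size $k$ has $y_i\ge1/(2ek)$, by Proposition~\ref{prop:weights}(b). Using (c) again,
\[
\sum_{c\text{ weak}}U(c,c')\le C_1k^{-4}(2ek)^2\sum_{j\in c'}\sum_i|b_{ij}|^2y_i^2\le4e^3C_1=4e^3C_1\ell_{c'}.\qedhere
\]
\end{proof}

\subsection{The main inequality}

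\begin{theorem}\label{thm:sharp}
For small $\theta$ we have $d_\chi(A)\le\per A$. If equality holds, then $A[c,c']=0$ for all distinct blocks $c,c'$ of $\cP$.
\end{theorem}

\begin{proof}
An element $g\in\bar H$ permutes the blocks that it moves, and $\kappa_cr_c\le1$. Therefore
\[
\prod_{gc\ne c}2w(c,gc)=\prod_{gc\ne c}\frac{u(c,gc)}{\kappa_cr_c}\le\prod_{c\in\cP}\frac1{\kappa_cr_c}\prod_{gc\ne c}u(c,gc).
\]
Sum Lemma~\ref{lem:coset} over the cosets of $N$ and apply Lemma~\ref{lem:lower}. This gives
\[
d_\chi(A)\le\per A\cdot e^{-\sum_c\ell_c}\sum_{g\in\bar H}\ \prod_{gc\ne c}u(c,gc).
\]
Choose $\theta$ so small that $\eta=C_2\theta$ satisfies $\eta\le\frac12$ and $3(2\eta)^{p/2}C_3\le\frac12$. By Proposition~\ref{prop:top} and Lemma~\ref{lem:sums},
\[
d_\chi(A)\le\per A\cdot\exp\Big(-\frac12\sum_c\ell_c\Big).
\]
Equality with $\per A$ forces $\ell_c=0$ for all $c$. Then $\cQ=\cP$ and every block is weak, so Proposition~\ref{prop:weights}(d) gives $A[c,c']=0$.
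\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:marcus}]
Take $t_0=1/\theta$ for a value of $\theta$ allowed in Theorem~\ref{thm:sharp}, and use the reduction to \eqref{eq:standing}. For the corollary take $H=S_k\wr S_m$, $\chi=1$ and the partition of Example~\ref{ex:wreath}. Then $d_\chi(A)=\per((\per A_{ij})_{i,j})$. Block diagonal matrices clearly give equality.
\end{proof}

\begin{remark}
For $\chi=1$ and $H=S_k\wr S_m$ the two factors in \eqref{eq:cs} are $\prod_c\per X_c$ and $\prod_c\per Y_c$. So the corollary needs neither Theorem~\ref{thm:sra} nor Proposition~\ref{prop:fixed}.
\end{remark}

\section{A stronger inequality that fails}\label{sec:fails}

\subsection{Six vectors in a plane}

The permanent-on-top conjecture says that $\pi(A)$ has norm $\per A$. It implies Lieb's conjecture. It also implies the Bapat--Sunder inequality $\per(A\circ X)\le\per A$ for correlation matrices $X$; see \cite{Wanless}. Shchesnovich \cite{Shchesnovich} disproved the permanent-on-top conjecture, and Drury \cite{Drury} the Bapat--Sunder inequality, both with matrices of rank two. Failures of this kind survive every diagonal shift.

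\begin{lemma}
For every $\theta>0$ there is a correlation matrix $X$ such that $A=I+\theta X$ satisfies $\per(A\circ\bar X)>\per A$.
\end{lemma}

\begin{proof}
Take the six unit eigenvectors of the three Pauli matrices, each repeated $n/6$ times. Let $X$ be their Gram matrix. The matrix $X\circ\bar X$ is the mean of the all-ones matrix and the Gram matrix of the Bloch vectors. By monotonicity, $\per(A\circ\bar X)\ge n!\,(\theta/2)^n$.

For $z\in\C^2$, the two squared coordinates in each of the three eigenbases have sum $|z|^2$. Their three products have sum $|z|^4/2$. By the inequality of the means, the six factors $1+|L_i|^2$ have product at most
\[
\big(1+\theta|z|^2+\theta^2|z|^4/6\big)^3\le\big(2+\theta|z|^2/\sqrt6\big)^6 .
\]
Since $\E|z|^{2j}=(j+1)!$, we obtain $\per A\le(n+1)!\,(\theta/\sqrt6)^ne^{2\sqrt6/\theta}$. As $\sqrt6>2$, any sufficiently large $n$ will do.
\end{proof}

So Theorem~\ref{thm:main} cannot be obtained by bounding the norm of $\pi(A)$, however large $t_0$ is taken. The fact that $\chi$ is a character of a permutation group has to be used, as it is in Section~\ref{sec:bases}. Lieb's inequality for general subgroups and $0\le t<t_0$ is not settled by our method.

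\end{document}
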